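\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nil}{\phi^{\mathrm{nil}}}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gmod}{gmod}
\DeclareMathOperator{\pr}{pr}

\title[Quiver Hecke modules as bimodules]{Quiver Hecke modules as bimodules over cohomological Hall algebras}
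\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaiotto, Grygoryev and Li conjectured that the category of line defects of a four-dimensional $\mathcal N=2$ theory has a monoidal functor to bimodules over the cohomological Hall algebra of each of its BPS quivers. We construct these functors for the quiver Hecke categories that categorify quantum unipotent cells, in every symmetric Kac--Moody type and for every seed. They are exact and faithful. Their values are free of finite rank on both sides, and the graded ranks recover the quantum Laurent expansions. The cases covered include the BPS quivers of pure $SU(N)$ gauge theory and of the Argyres--Douglas theories $(A_m,A_k)$, with all their mutations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}

A four-dimensional $\mathcal N=2$ theory is expected to have a monoidal category of line defects. A Coulomb vacuum attaches to a line $M$ a Laurent polynomial $\chi(M)$ in a quantum torus, which counts framed BPS states. The map $\chi$ is multiplicative, and it changes by cluster transformations when the vacuum varies \cite{GMN}. In many theories the vacuum also determines a quiver with potential, and hence a cohomological Hall algebra $\cH$ in the sense of Kontsevich and Soibelman \cite{KS}.

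Gaiotto, Grygoryev and Li \cite{GGL} conjectured that $\chi$ comes from a monoidal functor $F$ from lines to $\cH$-bimodules. Thus one should have
\begin{align}\label{wish}
F(M\circ M')\simeq F(M)\otimes_{\cH}F(M'),\qquad \ch F(M)=\ch\cH\cdot\chi(M).
\end{align}
They proposed images for simple lines and studied their tensor products in examples. In mathematical terms, the conjecture asks for a functor from a monoidal categorification of a cluster algebra to the bimodules over the Hall algebra of each seed. We construct it for the categorifications given by symmetric quiver Hecke algebras.

\subsection*{Quiver Hecke categories}

Let $\mathfrak g$ be a symmetric Kac--Moody algebra, and let $w$ be an element of its Weyl group. Kang, Kashiwara, Kim and Oh \cite{KKKO} proved that a category $\cC_w$ of graded quiver Hecke modules is a monoidal categorification of the quantum cluster algebra $A_q(\mathfrak n(w))$. Inverting the frozen variables gives a rigid monoidal category $\widetilde\cC_w$ \cite{KKOP1,KKOP2}. We take $\widetilde\cC_w$ as the model for the category of lines.

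A reduced word $\mathbf i=(i_1,\dots,i_n)$ for $w$ gives two further objects. The first is a non-degenerate quiver with potential \cite{BIRS}. The second is Feigin's homomorphism, which sends the one-dimensional module $L(i)$ to $\sum_{i_k=i}T_k$, where
\begin{align}\label{feigin}
T_kT_l=q^{(\alpha_{i_k},\alpha_{i_l})}T_lT_k\qquad(k<l).
\end{align}
By the quantum Chamber Ansatz \cite{Oya}, this homomorphism is the Laurent expansion in the twist of the standard seed.

\subsection*{The main result}

Let $t$ be a finite sequence of mutations of this quiver with potential. We will choose a polynomial representative $(Q_t,W_t)$ of the resulting right-equivalence class. Let $\cH_t$ be the cohomological Hall algebra of its nilpotent representations, defined by vanishing cycles. Bimodules are graded by a charge lattice and by cohomological degree, as explained in Section~\ref{sechall}.

\begin{theorem}[Theorem \ref{main}]
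For every $\mathfrak g$, $w$, $\mathbf i$ and $t$ there is an exact and faithful monoidal functor
\[
F_t:(\widetilde\cC_w,\circ)\longrightarrow(\Bimod(\cH_t),\otimes_{\cH_t}).
\]
Each $F_t(M)$ is free of finite rank as a left module and as a right module. Let $\chi_t(M)$ be its graded rank as a left module. For the empty sequence, $\chi_t$ is Feigin's homomorphism. If $t'$ is $t$ followed by the mutation at $k$, then
\begin{align}\label{intromut}
\chi_{t'}(M)=\mathbb E_k^{-1}\cdot\mu_k(\chi_t(M))\cdot\mathbb E_k,
\end{align}
where $\mu_k$ is the monomial part of the mutation and $\mathbb E_k$ is the quantum dilogarithm of the vertex $k$.
\end{theorem}

Formula \eqref{intromut} is the quantum mutation rule \cite{FG}. So the $\chi_t$ are the Laurent expansions in all seeds, and \eqref{wish} holds in each of them.

\subsection*{Sketch of the proof}

We enlarge $Q_t$ by frozen vertices, which carry a representation of the Dynkin quiver of $\mathfrak g$. For a word $\nu$, let $B_\nu$ be the vanishing cycle cohomology of the stack of representations with a flag of type $\nu$ on the frozen part. The quiver Hecke algebra $R$ acts on $B=\bigoplus_\nu B_\nu$, because it is the Ext algebra of Lusztig's sheaves. The Hall product makes $B$ an algebra, with $B_\emptyset=\cH_t$. We set $F_t(M)=M\otimes_RB$.

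Monoidality amounts to an isomorphism $B_\nu\otimes_{\cH_t}B_{\nu'}\simeq B_{\nu\nu'}$. At a critical point of the potential, each step of the frozen flag extends to a subrepresentation. We stratify by the largest such extension and compute the contribution of each stratum by hyperbolic localization. This is Proposition~\ref{factor}, which also gives freeness.

For the initial seed, dimensional reduction identifies the free generators with weight spaces of $M$ (Proposition~\ref{initial}). This gives exactness and Feigin's homomorphism. Proposition~\ref{mutation} then proves \eqref{intromut}, which carries exactness to the other seeds.

\subsection*{Scope}

The category of lines has no mathematical definition for a general $\mathcal N=2$ theory. Our theorem settles the existence conjecture for the categories $\widetilde\cC_w$, in all cluster chambers. For gauge theories, Cautis and Williams have given a model by coherent sheaves \cite{CW1,CW2}, and we do not compare it with $\widetilde\cC_w$. The paper \cite{GGL} also makes a stronger conjecture, that the functor is an equivalence of suitable dg categories. We do not prove that statement.

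\subsection*{Relations to other works}

The idea of representing lines by Hall bimodules of framed quivers is due to \cite{GGL}. The closest recent work is that of Fujita, Soibelman, Yang and Zhao \cite{FSYZ}. They build a category of lines from modules over the Hall algebra of a symmetric quiver. They note that the BPS quiver of a pure gauge theory is not symmetric and lies outside their construction, and they record the functor of \cite{GGL} as conjectural \cite[Section 1.7]{FSYZ}. They also report work in progress of DeHority, Latyntsev and Niu on a refinement of that proposal.

Several steps below adapt known methods. Tensoring with a module that carries a quiver Hecke action is the pattern of the Schur--Weyl functors of \cite{KKK}. Proposition~\ref{factor} is a flagged version of the wall-crossing isomorphisms of \cite{DM,FR}, and it uses the Euler class argument of \cite{AB}. The commutation of vanishing cycles with hyperbolic localization comes from \cite{Ric,Des}. The relation between flags and Jacobian modules appears in \cite{GLS}. The treatment of mutation as wall-crossing follows \cite{KS,Nag,Dav2}.

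\section{Lusztig sheaves and vanishing cycles}

All stacks are quotients of complex varieties by linear algebraic groups. Complexes are objects of the bounded equivariant derived category with coefficients in $\C$.

\subsection{Quiver Hecke algebras}

Let $\Delta=(I,\Omega)$ be a finite quiver without loops, with Kac--Moody algebra $\mathfrak g$. For $v\in\mathbb N^I$, let $\fX_v$ be the stack of representations of dimension $v$. For a word $\nu$ of weight $v$, let $\fY_\nu$ be the stack of representations with a complete increasing flag of subrepresentations, whose $r$-th subquotient sits at the vertex $\nu_r$. Let $L_\nu$ be the direct image of $\C$ under the proper map $\fY_\nu\to\fX_v$.

Let $\fX_{v',v''}$ be the stack of short exact sequences with subobject of dimension $v'$ and quotient of dimension $v''$. Pulling back $A'\boxtimes A''$ to this stack and pushing forward to $\fX_{v'+v''}$ defines $A'\star A''$. We have $L_{\nu'}\star L_{\nu''}=L_{\nu'\nu''}$.

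By \cite{VV,Rou}, the graded algebra
\[
R_v=\bigoplus_{\nu,\nu'}\Ext^*\big(L_\nu[\dim\fY_\nu],L_{\nu'}[\dim\fY_{\nu'}]\big)
\]
is the symmetric quiver Hecke algebra of weight $v$. Its idempotents $e(\nu)$ are the projectors, and its polynomial generators are the Chern classes of the subquotients of the flag. The product $\star$ induces the concatenation map $R_{v'}\otimes R_{v''}\to R_{v'+v''}$. Extensions between the unshifted complexes $L_\nu$ have even degree, so no Koszul signs will occur.

Write $R=\bigoplus_vR_v$, and let $\gmod R$ be the category of finite-dimensional graded right modules. Its product is
\[
M'\circ M''=(M'\boxtimes M'')\otimes_{R_{v'}\otimes R_{v''}}\Big(\bigoplus_{\nu',\nu''}e(\nu'\nu'')R\Big).
\]
The anti-involution fixing the standard generators identifies this monoidal category with that of left modules.

\subsection{Vanishing cycles}

For a regular function $f$, put
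\[
\phi_fA=(R\Gamma_{\operatorname{Re}f\ge0}A)|_{f^{-1}(0)},
\]
extended by zero. This functor commutes with smooth pullback and proper direct image. It satisfies the Thom--Sebastiani isomorphism along $f^{-1}(0)\times g^{-1}(0)$ \cite{Mas}. If $p$ is smooth, then $\phi_fp^*A$ is supported on the relative critical locus, where $df$ vanishes along the fibres of $p$.

Let $\C^*$ act linearly on a vector space $E$, and let $f$ be an invariant polynomial. Let $\iota:E^+\to E$ be the inclusion of the non-negative weight spaces, and let $\pr:E^+\to E^0$ be the projection to the fixed space. For every equivariant complex $A$ one has
\begin{align}\label{hl}
\pr_*\iota^!\phi_fA\simeq\phi_f\pr_*\iota^!A.
\end{align}
This is the commutation theorem of \cite{Ric} and \cite[Section 3.2]{Des}, combined with Braden's theorem \cite{Bra}.

\begin{proposition}\label{hyploc}
For every open subset $Z\subset E^0$, the natural map
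\[
H^*(\pr^{-1}Z,\phi_f\iota^!\C)\longrightarrow H^*(\pr^{-1}Z,\iota^!\phi_f\C)
\]
is an isomorphism. The same holds in equivariant cohomology for any linear group preserving $f$ and $\pr^{-1}Z$.
\end{proposition}

Proof: Let $j$ be the inclusion of $E\setminus E^+$. The cone of $\phi_f\iota^!\C\to\iota^!\phi_f\C$ is $\iota^!\phi_fj_*\C$. Since $\iota^!j_*=0$, its direct image under $\pr$ vanishes by \eqref{hl}. The equivariant statement follows from the spectral sequence of the Borel construction. $\Box$\medskip

Next, let $\pi:\mathcal V\to X$ be a vector bundle of rank $r$, with fibre coordinate $y$. Let $\rho$ be a section of its dual, with zero locus $\iota:Z\to X$. Let $g$ be a function on $X$, and put $f=g+\langle y,\rho\rangle$.

\begin{proposition}\label{dimred}
There are the following isomorphisms, natural in $A$.
\begin{enumerate}
\item[(a)] If $g=0$, then $\pi_*\phi_f\pi^*A\simeq\iota_*\iota^!A$.
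\item[(b)] If $p:X\to Y$ is smooth and $\rho$ is transverse to zero along its fibres, then $\pi_*\phi_f\pi^*p^*A\simeq\iota_*\phi_g\iota^*p^*A[-2r]$. In this case $\pi$ identifies the relative critical loci of $f$ and $g|_Z$.
\end{enumerate}
\end{proposition}

Proof: Both maps are induced by the adjunction $\iota_*\iota^!\to\mathrm{id}$. Part (a) is the Verdier dual of dimensional reduction \cite[Theorem A.1]{Dav1}. For (b), work locally on $X$, using the components of $\rho$ as coordinates normal to $Z$ over $Y$. Write $g=g|_Z+\langle g',\rho\rangle$. After translating $y$ by $g'$, the function is $g|_Z+\langle y,\rho\rangle$. The claim follows from (a) and Thom--Sebastiani. $\Box$

\section{Bimodules from a framed quiver with potential}

\subsection{Admissible framings}

A \emph{framed quiver with potential} is a finite quiver $\widetilde Q$ containing $\Delta$, together with a finite linear combination $W$ of cycles of length at least two. The subquiver $\Delta$ need not be full. Vertices in $I$ are \emph{frozen}, and the others are \emph{mutable}. Deleting the frozen vertices gives the \emph{mutable part} $(Q,W_Q)$.

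Let $J$ be the completed path algebra of $\widetilde Q$ modulo the closed ideal generated by the cyclic derivatives $\partial_aW$ for $a\notin\Omega$. Let $1_I$ be the sum of the frozen idempotents.

\begin{definition}
The pair $(\widetilde Q,W)$ is \emph{admissible} if $J$ is finite-dimensional and $1_IJ1_I$ is generated by the frozen idempotents and the elements $h$ and $\partial_hW$, for $h\in\Omega$.
\end{definition}

Fix an admissible pair for the rest of this section. Let $\fM_d$ be the stack of representations of $\widetilde Q$ of dimension $d$, and put $\fM=\bigsqcup_d\fM_d$. We always write $v,v',v''$ for the frozen parts of $d,d',d''$. Restriction to $\Delta$ gives a smooth map $p:\fM_d\to\fX_v$. The stack
\[
\fM_{d,\nu}=\fM_d\times_{\fX_v}\fY_\nu
\]
is the quotient of a vector space by a connected linear group.

Write $\nil$ for $\phi_{\tr W}$ followed by restriction to the nilpotent representations. The nilpotent points of the relative critical locus are the $J$-modules. By Lemma~\ref{nilpotent}, they form an open and closed subset of that locus. Hence $\nil p^*A$ is a direct summand of $\phi_{\tr W}p^*A$.

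\begin{lemma}\label{lift}
Let $N$ be a point of $\fM_{d,\nu}$ in the support of $\nil\C$. Every step $V'$ of its flag is the frozen part of a subrepresentation of $N$.
\end{lemma}

Proof: The point $N$ is a $J$-module. Also $\tr(\xi\,\partial_hW)=0$ for every variation $\xi$ of an arrow $h\in\Omega$ that preserves the flag. In a basis adapted to the flag, this says that $\partial_hW$ preserves the flag. Admissibility now shows that $V'$ is stable under $1_IJ1_I$. So $JV'$ has frozen part $V'$. $\Box$

\subsection{The Hall product}\label{sechall}

Define
\[
B_{d,\nu}=H^{*+\dim\fM_{d,\nu}}(\fM_{d,\nu},\nil\C),\qquad B_\nu=\bigoplus_dB_{d,\nu},\qquad B=\bigoplus_\nu B_\nu.
\]
Up to this shift, $B_{d,\nu}=H^*(\fM_d,\nil p^*L_\nu)$. Thus $B$ is a graded left $R$-module. Every open substack $\fU\subset\fM$ gives a graded $R$-module $B(\fU)$ in the same way.

Let $d=d'+d''$. Let $\fE$ classify a point of $\fM_{d,\nu'\nu''}$ together with a subrepresentation of dimension $d'$ whose frozen part is the corresponding step of the flag. There are maps
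\begin{align}\label{corr}
\fM_{d',\nu'}\times\fM_{d'',\nu''}\overset{r}{\longleftarrow}\fE\overset{s}{\longrightarrow}\fM_{d,\nu'\nu''}.
\end{align}
The map $r$ is smooth with acyclic fibres, and $s$ is proper and representable. The two pullbacks of the potential agree, as do the two preimages of the nilpotent locus. Thom--Sebastiani, pullback along $r$, and the Gysin map of $s$ therefore give a product
\[
B_{\nu'}\otimes B_{\nu''}\longrightarrow B_{\nu'\nu''}.
\]
As in \cite{KS,Dav1}, it is associative: by base change, both triple products are computed on the stack of three-step filtrations. The subalgebra $\cH=B_\emptyset$ is the nilpotent cohomological Hall algebra of $(Q,W_Q)$.

The product is $R_{v'}\otimes R_{v''}$-linear. To see this, forget all of the flag except the step of dimension $v'$. Then $s$ becomes a proper map between two stacks that are smooth over $\fX_{v',v''}$. Its Gysin map is defined, naturally, for every complex pulled back from $\fX_{v',v''}$. We obtain maps
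\[
H^*(\fM_{d'},\nil p^*A')\otimes H^*(\fM_{d''},\nil p^*A'')\to H^*(\fM_d,\nil p^*(A'\star A''))
\]
natural in $A'$ and $A''$. For $A'=L_{\nu'}$ and $A''=L_{\nu''}$, proper base change recovers our product.

To keep track of degrees, put
\begin{align*}
\langle d',d''\rangle&=\sum_{(a:j\to l)\notin\Omega}d'_jd''_l-\sum_{j\notin I}d'_jd''_j,\\
\langle v',v''\rangle_\Delta&=\sum_{(h:i\to j)\in\Omega}v'_iv''_j-\sum_{i\in I}v'_iv''_i.
\end{align*}
The Gysin map raises cohomological degree by $2\langle d',d''\rangle$. After our shifts, the product has degree
\[
\kappa(d',d'')=\langle d',d''\rangle-\langle d'',d'\rangle-\langle v'',v'\rangle_\Delta.
\]
We therefore use vector spaces graded by integer dimension vectors and by $\Z$. In a tensor product, the $\Z$-degree is increased by $\kappa$. On mutable dimension vectors this is the usual twist by the skew-symmetrized Euler form. We write $\Bimod(\cH)$ for the category of $\cH$-bimodules in this monoidal category.

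A vector of degree $(d,j)$ contributes $q^jX^d$ to the character $\ch$. Characters are multiplicative for the rule $X^{d'}X^{d''}=q^{\kappa(d',d'')}X^{d'+d''}$.

\subsection{Factorization}

Let $\Sigma$ be a set of mutable vertices, and let $\cH_\Sigma\subset\cH$ be the subalgebra of dimension vectors supported on $\Sigma$. Call an open substack $\fU\subset\fM$ \emph{$\Sigma$-saturated} if the following holds. In a short exact sequence with one end supported on $\Sigma$, the middle term lies in $\fU$ exactly when the other end does. Then $B(\fU)$ is an $\cH_\Sigma$-bimodule.

Let $\fU^-\subset\fU$ be the open substack of representations with no nonzero subrepresentation supported on $\Sigma$. Define $\fU^+$ in the same way, using quotients. When $\Sigma$ consists of all mutable vertices and $\fU=\fM$, we write $\fM^\pm$ and put $K^\pm=B(\fM^\pm)$.

\begin{proposition}\label{factor}
\begin{enumerate}
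\item[(a)] Let $\fU$ be $\Sigma$-saturated, and let $M$ be any graded right $R$-module. The restriction maps $M\otimes_RB(\fU)\to M\otimes_RB(\fU^\pm)$ are surjective. Any graded sections of them give, by multiplication, isomorphisms
\begin{align*}
\cH_\Sigma\otimes\big(M\otimes_RB(\fU^-)\big)&\simeq M\otimes_RB(\fU),\\
\big(M\otimes_RB(\fU^+)\big)\otimes\cH_\Sigma&\simeq M\otimes_RB(\fU).
\end{align*}
\item[(b)] Any graded section of $B_{\nu''}\to K^-_{\nu''}$ gives, by multiplication, an isomorphism $B_{\nu'}\otimes K^-_{\nu''}\simeq B_{\nu'\nu''}$.
\end{enumerate}
\end{proposition}

Proof: We first work in the setting of (b), with $d$ fixed.

\emph{The strata.} Consider subrepresentations whose frozen part is the step $V'$ of the flag of dimension $v'$. They are closed under sums. Let $U_m\subset\fM_{d,\nu'\nu''}$ be the open substack where none has total dimension greater than $m$. By Lemma~\ref{lift}, $\nil\C$ vanishes on $U_{-1}$.

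For $d'$ of total dimension $m$, the preimage of $U_m$ in \eqref{corr} is
\[
\fS=r^{-1}(\fM_{d',\nu'}\times\fM^-_{d'',\nu''}).
\]
On $\fS$ the chosen subrepresentation $N'\subset N$ is the largest one, so it is unique. A tangent vector to the fibre of $s$ is a morphism $N'\to N/N'$ vanishing at the frozen vertices. Its image is supported on mutable vertices, so it is zero. The proper map $s:\fS\to U_m$ is therefore a closed immersion, of some codimension $c$. As $d'$ varies, these strata are disjoint and cover $U_m\setminus U_{m-1}$.

\emph{The contribution of a stratum.} Write $\fM_{d,\nu'\nu''}=[E/G]$. Split the underlying graded space into parts of dimensions $d'$ and $d''$, compatibly with the flag. Let $\C^*$ scale the first part. Then $\fE=[E^+/P]$, where $P\subset G$ is the stabilizer of that part. Moreover $\fS=[\pr^{-1}Z/P]$ for an open subset $Z\subset E^0$.

The map $[E/P]\to[E/G]$ is smooth. Proposition~\ref{hyploc} thus shows that
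\[
H^*(\fS,\phi_{\tr W}s^!\C)\longrightarrow H^*(\fS,s^!\phi_{\tr W}\C)
\]
is an isomorphism. By Lemma~\ref{nilpotent}, each of the two complexes splits into a summand supported on the nilpotent locus and a summand whose support is disjoint from it. The map respects these splittings. Using $s^!\C=\C[-2c]$ and Thom--Sebastiani, we obtain a long exact sequence
\begin{align}\label{les}
\cdots\to\bigoplus_{|d'|=m}B_{d',\nu'}\otimes K^-_{d'',\nu''}\to H^*(U_m,\nil\C)\to H^*(U_{m-1},\nil\C)\to\cdots
\end{align}
Here shifts are omitted, and the first arrow is the Gysin map.

\emph{The sequence is short exact.} The Gysin map followed by restriction to $\fS$ is multiplication by the Euler class of the normal bundle. If $d'=0$, this class is $1$. Otherwise, the group defining $\fM_{d',\nu'}$ is isogenous to the product of the scalars and the identity component of the kernel of the determinant. The scalars act trivially on the representation space. Hence
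\[
B_{d',\nu'}=B^0_{d',\nu'}\otimes\C[z],
\]
where $z$ is their equivariant parameter. They act on the normal bundle with the single weight $-1$. So the Euler class is, up to sign, a monic polynomial in $z$, and multiplication by it is injective. Therefore \eqref{les} breaks into short exact sequences.

\emph{The product.} Filter $B_{d,\nu'\nu''}$ by the kernels of restriction to the $U_m$. The graded pieces are the first terms of \eqref{les}. Let $b\in B_{d',\nu'}$ with $|d'|=m$, and let $\tilde k$ lift $k\in K^-_{d'',\nu''}$. By base change, $b\tilde k$ vanishes on $U_{m-1}$, and its restriction to $U_m$ is the Gysin image of $b\otimes k$. Multiplication is thus an isomorphism on graded pieces. This proves (b).

For the first isomorphism of (a), use the same argument on $\fU$, with subrepresentations supported on $\Sigma$. For the second, use quotients supported on $\Sigma$. In the second case the tangent space to the fibre of $s$ vanishes because the image of a map $N'\to N/N'$ is a quotient of $N'\in\fU^+$ supported on $\Sigma$.

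In both cases the strata are pulled back from the stacks without flags, where they are smooth over $\fX_v$. So, after summing over all words, the Gysin and restriction maps are $R$-linear. Take $z$ to be the parameter of the scalars of the factor supported on $\Sigma$. The algebra $R$ acts on the other factor. The Euler class is therefore still monic in $z$ after applying $M\otimes_R-$. Hence the short exact sequences remain exact after applying this functor, and the last step of the proof goes through. $\Box$

\subsection{The monoidal functor}

For $M\in\gmod R$, define
\[
F(M)=M\otimes_RB,\qquad\chi^\pm(M)=\ch(M\otimes_RK^\pm).
\]

\begin{theorem}\label{functor}
The functor $F:\gmod R\to\Bimod(\cH)$ is right exact and monoidal. The bimodule $F(M)$ is free of finite rank on each side, and
\begin{align}\label{ranks}
\ch F(M)=\ch\cH\cdot\chi^-(M)=\chi^+(M)\cdot\ch\cH.
\end{align}
Both $\chi^-$ and $\chi^+$ are multiplicative. If $\chi^-$ is additive on short exact sequences, then $F$ is exact.
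\end{theorem}

Proof: Proposition~\ref{factor}(a) gives $B_{\nu''}\simeq\cH\otimes K^-_{\nu''}$ as a left module. Part (b) then shows that multiplication induces an isomorphism
\[
B_{\nu'}\otimes_\cH B_{\nu''}\simeq B_{\nu'\nu''}.
\]
The sum of these maps is $R_{v'}\otimes R_{v''}$-linear. Tensoring with $M'\boxtimes M''$ gives a natural isomorphism
\[
F(M')\otimes_\cH F(M'')\simeq F(M'\circ M'').
\]
The unit is sent to $\cH$. The coherence conditions hold because the Hall product is associative and unital.

Freeness and \eqref{ranks} are Proposition~\ref{factor}(a). We check that the ranks are finite. A $J$-module in $\fM^+$ with frozen part $V$ is a quotient of $J1_I\otimes V$. One in $\fM^-$ embeds in $\Hom(1_IJ,V)$. So only finitely many $d$ contribute to $K^\pm$ for each $v$. The groups at the mutable vertices act freely on these loci. Hence $K^\pm_{d,\nu}$ is the equivariant cohomology of a constructible complex on an algebraic space of finite type, for the group of the flag. It is finitely generated over the polynomial subalgebra of $e(\nu)Re(\nu)$, and so $M\otimes_RK^\pm$ is finite-dimensional.

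Graded ranks multiply under tensor products of free bimodules. Finally, if $\chi^-$ is additive, then so is $\ch F$. A right exact functor that is additive on finite graded dimensions is exact. $\Box$

\section{Compatibility with mutations}

Call an admissible pair \emph{reduced} if $W$ has no quadratic term passing through a mutable vertex. Let $(\widetilde Q,W)$ be reduced, and suppose that $Q$ has no loops or $2$-cycles. Fix a mutable vertex $k$.

The \emph{premutation} $(\widetilde Q',W')$ is defined as in \cite{DWZ}. For each arrow $a$ entering $k$ and each arrow $b$ leaving $k$, add an arrow $[ba]$. Replace the arrows $a,b$ by reversed arrows $a^*,b^*$, and put
\[
W'=[W]+\sum_{a,b}a^*b^*[ba].
\]
Here $[W]$ is obtained by replacing each passage $ba$ through $k$ by $[ba]$. Paths are composed from right to left. Loops and $2$-cycles at frozen vertices are allowed. Since $W$ is reduced, $W'$ has no linear term.

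Let $\mu_k$ be the linear map on dimension vectors that replaces $d_k$ by $\sum_{b:k\to j}d_j-d_k$. Substitution in the definition of $\kappa$ gives $\kappa'(\mu_kd',\mu_kd'')=\kappa(d',d'')$. So $\mu_k$ induces an isomorphism of quantum tori. If $\varepsilon_k$ is the unit vector at $k$, then
\[
\mathbb E_k:=\ch\cH_{\{k\}}=\sum_{m\ge0}\frac{q^{m^2}X^{m\varepsilon_k}}{(1-q^2)\cdots(1-q^{2m})}=\prod_{j\ge0}(1+q^{2j+1}X^{\varepsilon_k}).
\]

\begin{proposition}\label{mutation}
The premutation is admissible. For every $M\in\gmod R$, its left rank $\chi'^-(M)$ satisfies
\[
\mathbb E_k\cdot\chi'^-(M)=\mu_k(\chi^-(M))\cdot\mathbb E_k.
\]
\end{proposition}

Proof: Let $\epsilon$ be the sum of the idempotents of the vertices other than $k$. As in \cite[Section 6]{DWZ}, the rule $ba\mapsto[ba]$ gives a homomorphism
\begin{align}\label{corner}
\epsilon J\epsilon\longrightarrow\epsilon J'\epsilon.
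\end{align}
Indeed, the derivatives with respect to arrows avoiding $k$ are unchanged. In $J'$ we have $a^*b^*=-\partial_{[ba]}[W]$. Hence, for $a,a'$ entering $k$, the relation $(\partial_aW)a'$ maps to
\[
\sum_b\partial_{[ba]}[W]\,[ba']=-a^*\sum_bb^*[ba']=0.
\]
The relations $b'(\partial_bW)$ are treated in the same way. The formula for $a^*b^*$ also shows that \eqref{corner} is surjective. It sends $h$ to $h$ and $\partial_hW$ to $\partial_hW'$ for $h\in\Omega$. Since there is no loop at $k$, admissibility follows.

Let $\fU\subset\fM'$ be the open substack where every subrepresentation supported on mutable vertices is supported on $k$. This condition depends only on $\epsilon N$ and the action on it of paths between vertices other than $k$. So $\fU$ is $\{k\}$-saturated. We have $\fU^-=\fM'^-$, and Proposition~\ref{factor}(a) gives
\[
\mathbb E_k\cdot\chi'^-(M)=\ch(M\otimes_RB(\fU^+))\cdot\mathbb E_k.
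\]
It remains to identify the graded $R$-modules $B(\fU^+)_{\mu_kd}$ and $K^-_d$.

Collect the arrows of the two quivers into maps
\begin{gather*}
\mathsf a:N_{\rm in}\to N_k,\qquad\mathsf b:N_k\to N_{\rm out},\\
\mathsf b^*:N_{\rm out}\to N'_k,\qquad\mathsf a^*:N'_k\to N_{\rm in},\qquad\mathsf c:N_{\rm in}\to N_{\rm out}.
\end{gather*}
Work on the open set where $\mathsf b^*$ is surjective. The potential is $\tr[W]+\tr(\mathsf a^*\mathsf b^*\mathsf c)$. Apply Proposition~\ref{dimred}(b), with $y=\mathsf a^*$ and $\rho=\mathsf b^*\mathsf c$. The section $\rho$ is transverse to zero because $\mathsf b^*$ is surjective.

Setting $N_k=\ker\mathsf b^*$ and $\mathsf c=\mathsf b\mathsf a$ identifies its zero locus with the part of $\fM_d$ where $\mathsf b$ is injective. The function on it is $\tr W$. We get an isomorphism of vanishing cycle complexes, natural in the complex on $\fX_v$. The shift in this isomorphism is the difference of the dimensions of the two stacks, so our gradings agree.

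Let $N$ and $N'$ be corresponding relative critical points. Then $\epsilon N=\epsilon N'$. By the formula for $a^*b^*$, nontrivial paths generate the same algebra of operators on these two spaces. Thus $N$ is nilpotent exactly when $N'$ is. Also, $N\in\fM^-$ and $N'\in\fU$ both say that no nonzero subspace at the mutable vertices other than $k$ is stable under these operators. Restricting the isomorphism to these loci completes the proof. $\Box$

\section{The functor for a quantum unipotent cell}

\subsection{The framed quiver of a reduced word}

Let $\mathbf i=(i_1,\dots,i_n)$ be a reduced word for $w$. The category $\cC_w$ involves only the letters that occur, so we assume that all of $I$ occurs.

The vertices of $\widetilde Q$ are $1,\dots,n$. The last occurrence of each letter is frozen, and is identified with that letter. For mutable $k$, let $k^+$ be the next occurrence of $i_k$, and draw an arrow $k\to k^+$. We write $u$ for any path, possibly trivial, made of these arrows. Such a path is determined by its endpoints.

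Fix $h\in\Omega$. Keep only the letters of $\mathbf i$ that are endpoints of $h$, and divide this subword into maximal runs of equal letters. Let $c_1<\dots<c_m$ be the positions in $\mathbf i$ where the runs end. Then $m\ge2$, and $c_{m-1},c_m$ are frozen. Put $c_{m+1}=c_{m-1}$ and $c_{m+2}=c_m$. Choose $\bar m\in\{m,m+1\}$ so that $h$ goes from $c_{\bar m+1}$ to $c_{\bar m}$. Draw arrows
\[
z_r:c_{r+1}\to c_r\qquad(1\le r\le\bar m),
\]
where $z_{\bar m}$ is the arrow $h$ itself. Leaving the dependence on $h$ out of the notation, set
\[
W=\sum_{h\in\Omega}\sum_{r=1}^{\bar m-1}(-1)^r\,u\,z_r\,z_{r+1}.
\]
With $z_0=0$, the relations of $J$ are
\begin{align}\label{rel}
z_{r+1}u=uz_{r-1}:c_r\to c_{r+1}\qquad(1\le r<\bar m).
\end{align}
Up to reversing all arrows and changing signs of arrows, the mutable part is the quiver with potential of \cite[Section 6]{BIRS}. It is shown there to be rigid, so it is non-degenerate \cite{DWZ}.

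\begin{lemma}\label{word}
The pair $(\widetilde Q,W)$ is admissible and reduced. Every representation satisfying \eqref{rel} is nilpotent.
\end{lemma}

Proof: Consider a path $z_ru$ starting at $l$, and let $c_s$ be the end of the run containing $l$. By \eqref{rel}, this path equals $u(z_{s-1}u)$. It is zero if $s=1$. Otherwise the bracketed path goes from $l$ to $c_{s-1}<l$. Applying this repeatedly, we rewrite any path with $j$ arrows of type $z$ as $j$ steps that each lower the position, followed by a path $u$. It vanishes if $j\ge n$. The paths $u$ have bounded length, so all long paths vanish.

Let $\sigma_k$ be the path $u$ from $k$ to its frozen vertex. The relations also give
\begin{align}\label{intertwine}
\sigma z_r=z_{\bar m}\sigma\quad\text{or}\quad\sigma z_r=z_{\bar m-1}\sigma,
\end{align}
according to the parity of $\bar m-r$. So every path between frozen vertices is a product of arrows $z_{\bar m}=h$ and $z_{\bar m-1}=\pm\partial_hW$. Finally, the quadratic terms of $W$ involve only frozen vertices. $\Box$

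\subsection{Feigin's homomorphism}

Let $d^{(k)}$ be the dimension vector equal to $1$ at the positions $l\ge k$ with $i_l=i_k$, and to $0$ elsewhere. These vectors form a basis of $\Z^n$. Put $T_k=qX^{d^{(k)}}$. For $a\in\mathbb N^n$, write $\mathbf i^a$ for the word $i_1^{a_1}\cdots i_n^{a_n}$.

\begin{proposition}\label{initial}
Let $d=\sum_ka_kd^{(k)}$. Then $K^-_d=0$ unless all $a_k\ge0$. In that case $K^-_d$ is a projective $R$-module, and
\begin{align}\label{weight}
\dim(M\otimes_RK^-_d)=\frac{\dim Me(\mathbf i^a)}{a_1!\cdots a_n!}.
\end{align}
The $T_k$ satisfy \eqref{feigin}, and $\chi^-$ is Feigin's homomorphism.
\end{proposition}

Proof: In a $J$-module, the kernels of the $\sigma_k$ form a subrepresentation, by \eqref{intertwine}. It is the largest one supported on mutable vertices. So we may compute $K^-_d$ on the open set where all $\sigma_k$ are injective. There the spaces $N_k$ are subspaces of the frozen part $V$. They define a graded flag
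\[
0=V^0\subset V^1\subset\dots\subset V^n=V,
\]
with $V^k/V^{k-1}$ of dimension $a_k$ at the vertex $i_k$.

Each term of $W$ contains exactly one arrow $z_r$ with $\bar m-r$ odd. Apply Proposition~\ref{dimred}(a) with these arrows as $y$. The equations $\rho=0$ say that the other $z_r$ are restrictions of $h$, and that $h$ kills $N_{c_1}$ if $i_{c_1}$ is its source. Thus the zero locus is the stack of representations of $\Delta$ with such a flag of subrepresentations. Let $\pi_a$ be its projection to $\fX_v$. Up to shift,
\[
K^-_d\simeq\bigoplus_\nu H^*(\pi_a^!L_\nu)=\bigoplus_\nu\Ext^*(\pi_{a*}\C,L_\nu).
\]
The map from $\fY_{\mathbf i^a}$ to this stack is a bundle of products of complete flag varieties. Hence $L_{\mathbf i^a}$ is a sum of $\prod_ka_k!$ shifts of $\pi_{a*}\C$. This proves projectivity and \eqref{weight}.

By Theorem~\ref{functor}, $\chi^-$ is now a ring homomorphism. For $d=d^{(k)}$, the open set above is $B\C^*$, of dimension $-1$. So $\chi^-(L(i))=\sum_{i_k=i}T_k$. The classes of the $L(i)$ generate the Grothendieck ring over $\mathbb Q(q)$ \cite{KL}.

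It remains to check \eqref{feigin}. An arrow $j\to j'$ contributes $d_jd'_{j'}-d'_jd_{j'}$ to $\kappa(d,d')-\kappa(d',d)$ if it lies in $\Omega$, and twice that amount otherwise. Take $d=d^{(k)}$ and $d'=d^{(l)}$ with $k<l$. If $i_k=i_l$, only the arrow of type $u$ entering $l$ contributes, and it gives $2$. Otherwise, let $h$ join $i_k$ and $i_l$, and let the run containing $l$ end at $c_s$. The arrows $z_{s-1},z_s,\dots,z_{\bar m}$ contribute $-2+2-\cdots\pm1=-1$. Summing over $h$ gives $(\alpha_{i_k},\alpha_{i_l})$. $\Box$

\subsection{All seeds}

We recall the facts about $\widetilde\cC_w$ that we need from \cite{KKKO,KKOP1,KKOP2}. The frozen variables are the determinantial modules $C_i=M(w\Lambda_i,\Lambda_i)$. The dimension of $C_ie(\nu)$ is the coefficient of the extremal vector $v_{w\Lambda_i}$ in $f_{\nu_1}\cdots f_{\nu_r}v_{\Lambda_i}$.

The $C_i$ are central in $\cC_w$ up to grading shifts. A graded monoidal functor on $\cC_w$ that makes them invertible extends to $\widetilde\cC_w$. The category $\widetilde\cC_w$ is abelian and rigid, and its unit is simple. The localization functor is exact, and every morphism comes from $\cC_w$ after tensoring with an invertible object.

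\begin{theorem}\label{main}
Let $t$ be a finite sequence of mutations of $(Q,W_Q)$. The resulting quiver with potential has a polynomial representative $(Q_t,W_t)$ for which there is an exact and faithful monoidal functor
\[
F_t:\widetilde\cC_w\longrightarrow\Bimod(\cH_t).
\]
Each $F_t(M)$ is free of finite rank on both sides. Its graded left rank $\chi_t(M)$ is Feigin's homomorphism for $t=\emptyset$, and changes under mutation by \eqref{intromut}.
\end{theorem}

Proof: Start with the framed quiver of $\mathbf i$. At each step of $t$, take the premutation and then apply Lemma~\ref{reduction}. We obtain a reduced admissible pair whose mutable part represents the mutated quiver with potential. By non-degeneracy, this mutable part has no $2$-cycles, so the construction can continue.

Theorem~\ref{functor} gives a monoidal functor $F_t$ on $\gmod R$, whose values are free of finite rank on both sides. Put $\chi_t=\chi_t^-$. Propositions~\ref{initial} and~\ref{mutation} and Lemma~\ref{reduction} give the stated formulas. By induction, these formulas show that $\chi_t$ is additive. Hence $F_t$ is exact.

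We next show that $F_t(C_i)$ is invertible. Write $\Lambda=\Lambda_i$ and $\lambda_k=s_{i_k}\cdots s_{i_n}\Lambda$, with $\lambda_{n+1}=\Lambda$. Suppose that $f_{i_1}^{(a_1)}\cdots f_{i_n}^{(a_n)}v_\Lambda$ is nonzero and has weight $w\Lambda$. After removing the first factor, we get a vector of the Demazure module with lowest weight $\lambda_2$. Its weight lies on the $\alpha_{i_1}$-string whose top is $\lambda_2$, so it equals $\lambda_2$. By induction,
\[
a_k=(\alpha_{i_k},\lambda_{k+1})\qquad(1\le k\le n),
\]
and the vector is $v_{w\Lambda}$. By \eqref{weight}, $\chi_\emptyset(C_i)$ is therefore a single monomial $q^jX^d$, with $d=\sum_ka_kd^{(k)}$.

By \eqref{feigin}, the exponent of $q$ in the commutation of $X^d$ with $T_k$ is
\[
\big((\lambda_k-w\Lambda)-(\Lambda-\lambda_{k+1}),\alpha_{i_k}\big)=-(w\Lambda+\Lambda,\alpha_{i_k}).
\]
This depends only on $i_k$. Since $\varepsilon_k=d^{(k)}-d^{(k^+)}$, the monomial commutes with $X^{\varepsilon_k}$ for every mutable $k$. Each $\mu_k$ preserves the lattice of mutable dimension vectors. So \eqref{intromut} shows that $\chi_t(C_i)$ is such a monomial for every $t$.

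It commutes with $\ch\cH_t$, and \eqref{ranks} gives $\chi_t^+(C_i)=\chi_t(C_i)$. The component of $F_t(C_i)$ with the smallest dimension vector is a line, which generates it freely on both sides. Thus $F_t(C_i)$ is a shift of the diagonal bimodule twisted by an automorphism. It is invertible.

The restriction of $F_t$ to $\cC_w$ now extends to $\widetilde\cC_w$. Exactness, freeness and the rank formulas persist under tensoring with the invertible bimodules just found. Finally, let $M\ne0$. The evaluation map from $M^\vee\circ M$ to the simple unit is nonzero, hence surjective. Applying $F_t$ gives a surjection
\[
F_t(M^\vee)\otimes_{\cH_t}F_t(M)\longrightarrow\cH_t.
\]
So $F_t(M)\ne0$. An exact functor that kills no nonzero object is faithful. $\Box$

\subsection{Examples}

For $\mathfrak g=\widehat{\mathfrak{sl}}_2$ and $\mathbf i=(0,1,0,1)$, the mutable part is the Kronecker quiver with zero potential. This is the BPS quiver of pure $SU(2)$ gauge theory. The words $(0,1)^N$ give the mutation classes of pure $SU(N)$ gauge theory, as in \cite{CW1}. In type $A_{m+k+1}$, the Grassmannian permutation of an $(m+1)\times(k+1)$ rectangle gives the $m\times k$ grid with its triangle potential. This is the BPS quiver of the Argyres--Douglas theory $(A_m,A_k)$.

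\section{Technical lemmas}

Let $(\widetilde Q,W)$ be admissible, and let $\fm$ be the arrow ideal. Choose $\ell\ge2$ such that $\fm^\ell$ vanishes in $J$.

\subsection{The nilpotent critical locus}

\begin{lemma}\label{nilpotent}
Let $W_1\in\fm^{2\ell}$ be a polynomial potential, and put $W_s=W+sW_1$. The ideal defining $J$ is independent of $s$.

Consider the local ring of the representation space times the $s$-line, at a $J$-module. Let $\mathcal J$ be the ideal generated by the entries of $\partial_aW_s$, for $a\notin\Omega$. Then $\mathcal J$ contains the entries of all paths of length $\ell$. In particular, the $J$-modules form an open and closed subset of the relative critical locus.
\end{lemma}

Proof: Write $(\partial W_s)$ for the ideal of these cyclic derivatives in the path algebra over $\C[s]$. The derivatives of $W_1$ lie in $\fm^{\ell+1}$. Hence
\[
\fm^\ell\subset(\partial W_s)+\fm^{\ell+1}.
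\]
Iterating gives $\fm^\ell\subset(\partial W_s)+\fm^j$ for all $j$. So the closed ideals all contain $\fm^\ell$, and they agree modulo it.

At a $J$-module, the entries of a path of length $j\ell$ lie in the $j$-th power of the maximal ideal of the local ring. Krull's intersection theorem gives the assertion about $\mathcal J$. Nearby relative critical points are therefore nilpotent. Nilpotency is also a closed condition. $\Box$

\subsection{Reduction with polynomial potentials}

\begin{lemma}\label{reduction}
Suppose that $Q$ has no loops. There is a reduced admissible pair with the same vertices, the same form $\kappa$, and an isomorphic graded $R$-module $K^-$. Its mutable part is right-equivalent to the reduced part of $(Q,W_Q)$.
\end{lemma}

Proof: After a linear change of arrows, the quadratic terms through mutable vertices are $\sum_ja_jb_j$, with distinct arrows $a_j,b_j\notin\Omega$. Write
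\[
W=\sum_j(a_jb_j+a_j\xi_j+\eta_jb_j)+W^0,
\]
where $\xi_j,\eta_j\in\fm^2$ and $W^0$ does not involve these arrows. The substitution $a_j\mapsto a_j-\eta_j$, $b_j\mapsto b_j-\xi_j$ raises the order of the mixed terms, as in \cite[Section 4]{DWZ}. After finitely many substitutions the potential is
\[
\sum_ja_jb_j+W^{\rm red}+W_1,\qquad W_1\in\fm^{2\ell},
\]
where $W^{\rm red}$ does not involve the $a_j,b_j$. Discard $W_1$, and then delete these arrows.

None of the three operations changes $J$, together with its elements $h$ and $\partial_hW$, up to isomorphism. For the substitutions this is the chain rule, and for discarding $W_1$ it is Lemma~\ref{nilpotent}. So the new pair is admissible. It is reduced by construction, and deleting opposite arrows does not change $\kappa$.

On the mutable part, continuing the substitutions formally would change $W^{\rm red}$ only by an element of $\fm^{2\ell}$. This element lies in the square of the Jacobian ideal. It therefore does not change the right-equivalence class \cite[Proposition 4.10]{DWZ}.

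We now check that each operation preserves $H^*(\fM_d^-,\nil p^*A)$, with our grading and naturally in $A$. Taking $A=\bigoplus_\nu L_\nu$ will finish the proof.

A substitution induces an equivariant map of representation spaces over those of $\Delta$. It is invertible on the completed path algebra. So this map is \'etale along the nilpotent locus and restricts to an automorphism of that locus. It preserves subrepresentations there. It therefore identifies the complexes $\nil p^*A$ and the parts of their supports lying in $\fM^-$.

To discard $W_1$, let $W$ now denote the potential without it, and put $f=\tr(W+sW_1)$. By Lemma~\ref{nilpotent}, $\partial_sf\in\mathcal J^2$ near each $J$-module. Thus locally $\partial_sf=\zeta f$ for a vector field $\zeta$ along the arrows outside $\Omega$, with coefficients in $\mathcal J$. The flow of $\partial_s-\zeta$ preserves $f$ and $p$, and on the relative critical locus it changes only $s$.

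Consequently $\phi_fp^*A$, on the locus of $J$-modules times $\mathbb A^1$, is locally constant along $\mathbb A^1$. Its natural map to the vanishing cycles of each fibre is an isomorphism. Since $\mathbb A^1$ is contractible, restriction to the fibres $s=0$ and $s=1$ gives the required natural isomorphism.

Deleting the quadratic arrows is Proposition~\ref{dimred}(b), with $y=(a_j)$ and $\rho=(b_j)$. These arrows vanish on the relative critical locus, so the conditions defining the nilpotent locus and $\fM^-$ agree there. The cohomological shift is again the difference of dimensions. $\Box$

\end{document}
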